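# Optimal repair of full-length Reed–Solomon codes without the linearity assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

Dau and Milenkovic showed that the Reed–Solomon code of length $n=q^t$ over $\mathbb F_{q^t}$ with $r=q^s$ parities can be repaired with $(n-1)(t-s)\log_2q$ bits, and that this is optimal among *linear* schemes. We strengthen their theorem in three ways.

1. The bandwidth is optimal among *all* repair schemes, for all $q$ and $s<t$. In fact, the lower bound known for linear repair holds for arbitrary repair of arbitrary MDS codes.
2. We give a new scheme for $r=q^s+1$ that downloads $(n-1)(t-s)-\frac{q^{t-s}-1}{q-1}$ symbols of $\mathbb F_q$. It is optimal among all schemes, linear or not, that send whole symbols of $\mathbb F_q$.
3. In fixed characteristic, for $r=q^s\le n^{1/2-\varepsilon}$ and large $n$, the Dau–Milenkovic bandwidth remains exactly optimal even among interactive variable-length protocols.

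## 1. Introduction

### 1.1 The model

An $(n,k)$ *MDS code* over an alphabet $\Sigma$ of size $Q\ge2$ is a set $C\subseteq\Sigma^n$ whose projection onto any $k$ coordinates is a bijection onto $\Sigma^k$. Throughout,
$$1\le k<n,\qquad r=n-k,\qquad N=n-1.$$
Coordinate $0$ is erased, and the coordinates in $[N]=\{1,\dots,N\}$ are the *helpers*.

A *repair scheme* is a family of arbitrary maps $\phi_i:\Sigma\to\Omega_i$ such that $(\phi_i(c_i))_{i\in[N]}$ determines $c_0$ for all $c\in C$. Put $M_i=|\Omega_i|$; an unused helper has $M_i=1$. The *bandwidth* is $\sum_i\log_2M_i$ bits.

A scheme is *$q$-ary* if $M_i=q^{b_i}$ with integers $b_i$. It then downloads $\sum_i b_i$ *sub-symbols*. Every $\mathbb F_q$-linear scheme is $q$-ary, but a $q$-ary scheme need not be linear.

For a finite field $F$ and $A\subseteq F$ with $|A|=n$, the Reed–Solomon code $\mathrm{RS}(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in F[X]$ and $\deg f<k$. It has *full length* if $A=F$.

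### 1.2 Previous results

**Linear repair.** Guruswami and Wootters [GW] repaired Reed–Solomon codes over $\mathbb F_{q^t}$ with $(n-1)(t-s)$ sub-symbols when $r\ge q^s$ and $(t-s)\mid t$. Dau and Milenkovic [DM] removed the divisibility condition; see also [D+]. Refining [GW], they proved that every linear scheme satisfies
$$\sum_{i=1}^N\frac1{M_i}\le r-1+\frac kQ. \tag{1}$$
For $n=Q=q^t$ and $q^s\le r\le q^{s+1}$, their resulting lower bound on the number of sub-symbols is
$$\Lambda_q(n,r)=(n-1)(t-s)-\left\lfloor\frac{(n-1)(r-q^s)}{q^s(q-1)}\right\rfloor. \tag{2}$$
(When two values of $s$ qualify, they give the same number.) Their scheme attains (2) for $r=q^s$, and they set the goal of finding the optimum for all $r$.

Liu and Wu [LW], Wu [W], and Zhang, Li and Hu [ZLH] have since proved lower bounds for MDS array codes. In particular, [ZLH] derives (1) as a Plotkin bound and gives a stronger linear programming bound. All these bounds assume linear repair.

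When $r$ is not a power of $q$, the following constructions are relevant.

- Wu's construction [W] attains (2) when $(r-1)\mid(q-1)$, which forces $r\le q$.
- Kim, Kruglik and Kiah [KKK] improve trace repair at low rates.
- Liu and Zhang [LZ] and Liu, Xu and Zhang [LXZ] give schemes with low I/O cost. For $q=2$, $r=3$ and $t\ge5$, a lower bound in [LXZ] shows that I/O-optimal schemes cannot attain (2).

**Nonlinear repair.** Guruswami and Wootters asked how much better nonlinear schemes can be. Con and Tamo [CT] showed that for some Reed–Solomon codes over prime fields they beat every linear scheme. So optimality among linear schemes does not in general imply optimality.

Obstructions to nonlinear repair are known over prime fields, from [CT] and from work on leakage resilience such as [BDIR, SW]. Li [L] showed that a scheme meeting the cut-set bound with equality can be linearized.

For the codes of [DM] in general, the best lower bounds I know of for unrestricted schemes are the cut-set bound of $(n-1)(\log_2Q)/r$ bits [DGWWR] and the elementary bound of about $k+\log_2Q$ bits. At $r=\sqrt n$ both are $O(n)$, while the linear optimum is $\frac12(n-1)\log_2n$.

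### 1.3 New results

**Theorem 1.** Consider any repair scheme for any $(n,k)$ MDS code over an alphabet of size $Q$. Neither the scheme nor the code is assumed linear.

(a) Inequality (1) holds.

(b) If $n\le Q$, the bandwidth is at least $(n-1)\log_2(n/r)$ bits.

(c) If $n=Q=q^t$ and the scheme is $q$-ary, it downloads at least $\Lambda_q(n,r)$ sub-symbols.

**Theorem 2.** Let $F=\mathbb F_{q^t}$, $0\le s<t$ and $r\ge q^s+1$. Every coordinate of every code $\mathrm{RS}(A,k)$ over $F$ has an $\mathbb F_q$-linear repair scheme that downloads at most
$$(n-1)(t-s)-\left\lceil\frac{n-1}{q^t-1}\cdot\frac{q^{t-s}-1}{q-1}\right\rceil$$
sub-symbols.

**Corollary 3.** Consider a full-length Reed–Solomon code over $\mathbb F_{q^t}$, and let $0\le s<t$.

(a) If $r=q^s$, the minimum bandwidth over all repair schemes is exactly $(n-1)(t-s)\log_2q$ bits.

(b) If $r=q^s+1<n$, the minimum over all $q$-ary schemes is exactly
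$$(n-1)(t-s)-\frac{q^{t-s}-1}{q-1}$$
sub-symbols, and a linear scheme attains it.

In neither case can another MDS code with the same length, dimension and alphabet size do better.

In (b), achievability for $s=0$ is in [W] (in [DM] if $q=2$). For $s=t-1$ it follows by omitting one helper from the trace scheme. To my knowledge it is new for $1\le s\le t-2$.

For example, take $n=Q=256$ and $q=2$. The bandwidths in bits are:

| $r$ | 3 | 4 | 5 | 8 | 9 | 16 | 17 |
|---|---|---|---|---|---|---|---|
| Cut-set lower bound, rounded up | 680 | 510 | 408 | 255 | 227 | 128 | 120 |
| Scheme of [DM] | 1785 | 1530 | 1530 | 1275 | 1275 | 1020 | 1020 |
| Optimum over all binary schemes | **1658** | **1530** | **1467** | **1275** | **1244** | **1020** | **1005** |

Our last result concerns a stronger model. In an *interactive protocol*, the transcript so far determines whether to stop and, if not, which helper speaks next. That helper broadcasts a digit depending on its own symbol and the transcript. For every codeword, the protocol must stop with a transcript that determines $c_0$.

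For a code in characteristic $p$, define the *cost* of a protocol as the base-$p$ entropy of its transcript on a uniformly random codeword. Transcripts are prefix-free, so the cost is a lower bound on the expected communication, measured in $p$-ary digits.

**Theorem 4.** Let $C$ be a linear $[n,k]$ MDS code over the field of size $Q=p^m$, with $p$ prime. Put $\ell=1$ if $p=2$, and $\ell=\lceil\frac{p^2}4\ln(2prm)\rceil$ otherwise. Let $B_p$ be the least number of sub-symbols downloaded by an $\mathbb F_p$-linear repair scheme.

(a) Every interactive protocol has cost at least $B_p-\ell rm^2$.

(b) If $n=Q$ and $k\ge2p\ell r^2m^2$, every interactive protocol has cost at least $\Lambda_p(n,r)$.

Fix $p$ and $\varepsilon>0$, and let $n=p^m$ be large. By (a), nonlinearity, interaction and variable-length messages together save only $o(n)$ bits when $r\le n^{1-\varepsilon}$. By (b), when $r\le n^{1/2-\varepsilon}$ they save nothing in Corollary 3(a), for any power $q$ of $p$, and nothing in Corollary 3(b) with $q=p$.

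## 2. The lower bound for arbitrary schemes

The known proof of (1) counts the zeros of the $Q$ dual codewords that define a linear scheme. A nonlinear scheme has no such codewords. We construct a substitute for their support distribution from an orthogonal projection of rank $Q$.

The argument is inspired by the spectral and linear programming bounds for resilient functions and orthogonal arrays of Friedman [F] and Bierbrauer, Gopalakrishnan and Stinson [BGS]. Those results correspond to the case in which the vector of all messages is uniformly distributed. We make no such assumption.

**Lemma 5.** Let $\Omega=\Omega_1\times\dots\times\Omega_N$ with $|\Omega_i|=M_i$, and let $1\le k\le N$. Suppose that $\mu_1,\dots,\mu_Q$ are probability distributions on $\Omega$ that have pairwise disjoint supports and have the same marginal on each set of at most $k-1$ coordinates. Then
$$\sum_{i=1}^N\Big(1-\frac1{M_i}\Big)\ge k\Big(1-\frac1Q\Big).$$

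*Proof.* Work in $\mathbb R^\Omega$ with the standard inner product. Let $E_i$ be the operator that averages a function uniformly over coordinate $i$. The $E_i$ are commuting orthogonal projections. The matrix of $E_i$ has nonnegative entries, and its diagonal entries equal $1/M_i$.

For $S\subseteq[N]$ put
$$P_S=\prod_{i\in S}(I-E_i)\prod_{i\notin S}E_i .$$
These are orthogonal projections with mutually orthogonal ranges, and
$$\sum_SP_S=I,\qquad\sum_{S\ni i}P_S=I-E_i .$$

Since the supports are disjoint, the vectors $f_a=\mu_a/\|\mu_a\|_2$ are orthonormal. Let $U$ be their span. The orthogonal projection onto $U$ is
$$\Pi=\sum_{a=1}^Qf_af_a^{\mathsf T}.$$
It has trace $Q$, and all its entries are nonnegative. Define
$$w_S=\operatorname{tr}(\Pi P_S)=\sum_a\|P_Sf_a\|_2^2\ge0 .$$
Then $\sum_Sw_S=Q$.

*Small sets have total weight at most one.* The function $\big(\prod_{i\notin S}E_i\big)\mu_a$ is determined by the marginal of $\mu_a$ on $S$. Hence $P_S\mu_a$ does not depend on $a$ when $|S|<k$. The orthogonal projection $P=\sum_{|S|<k}P_S$ therefore vanishes on
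$$U_0=\Big\{\sum_ax_a\mu_a:\sum_ax_a=0\Big\},$$
which has codimension one in $U$. Complete an orthonormal basis of $U_0$ to one of $U$ by a unit vector $h$. Computing the trace in this basis gives
$$\sum_{|S|<k}w_S=\operatorname{tr}(\Pi P)=\langle h,Ph\rangle\le1. \tag{3}$$

*Each coordinate carries bounded weight.* Both $\Pi$ and $E_i$ have nonnegative entries, so
$$\operatorname{tr}(\Pi E_i)\ge\sum_{y\in\Omega}\Pi(y,y)E_i(y,y)=\frac Q{M_i}.$$
It follows that
$$\sum_{S\ni i}w_S=Q-\operatorname{tr}(\Pi E_i)\le Q\Big(1-\frac1{M_i}\Big). \tag{4}$$

By (3), the sets of size at least $k$ have total weight at least $Q-1$. Together with (4), this gives
$$k(Q-1)\le\sum_S|S|\,w_S=\sum_i\sum_{S\ni i}w_S\le Q\sum_i\Big(1-\frac1{M_i}\Big).\qquad\blacksquare$$

We also need a rounding inequality. The line through $(s,q^s)$ and $(s+1,q^{s+1})$ lies on or below the convex function $d\mapsto q^d$ at every integer $d$. Thus $q^d\ge q^s+(d-s)q^s(q-1)$. For any integers $d_1,\dots,d_N$, summing gives
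$$\sum_id_i\le Ns+\frac{\sum_iq^{d_i}-Nq^s}{q^s(q-1)}. \tag{5}$$

**Proof of Theorem 1.** (a) Choose $c\in C$ uniformly. For $a\in\Sigma$, let $\mu_a$ be the distribution of $(\phi_i(c_i))_{i\in[N]}$ conditional on $c_0=a$. The messages determine $c_0$, so these $Q$ distributions have disjoint supports.

By the MDS property, any $k-1$ helper symbols are jointly independent of $c_0$. Hence the $\mu_a$ have equal marginals on each set of at most $k-1$ coordinates. Lemma 5 gives
$$\sum_i\frac1{M_i}\le N-k+\frac kQ=r-1+\frac kQ.$$

(b) If $n\le Q$, the right side is at most $r-1+k/n=rN/n$. The AM–GM inequality gives $\prod_iM_i^{-1}\le(r/n)^N$.

(c) Write $M_i=q^{t-d_i}$ with $d_i\in\mathbb Z$. Multiplying (1) by $Q=n$ gives $\sum_iq^{d_i}\le rN$. By (5) and integrality,
$$\sum_id_i\le Ns+\left\lfloor\frac{N(r-q^s)}{q^s(q-1)}\right\rfloor .$$
Hence $\sum_i(t-d_i)\ge\Lambda_q(n,r)$. $\blacksquare$

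**Remark (the linear programming bound).** The same weights show that the Delsarte constraints that [ZLH] obtains from the "row-space code" of a linear scheme hold for every scheme. For $S,T\subseteq[N]$ put
$$\kappa_T(S)=(-1)^{|T\cap S|}\prod_{i\in T\setminus S}(M_i-1).$$
The matrix $D_T=\prod_{i\in T}(M_iE_i-I)$ has entries in $\{0,1\}$ and row sums $\kappa_T(\emptyset)$. It satisfies $D_TP_S=\kappa_T(S)P_S$. Therefore
$$\sum_Sw_S\,\kappa_T(S)=\operatorname{tr}(\Pi D_T)\ge0\qquad\text{for all }T.$$

If $w_S>0$, then $\kappa_T(S)$ is an eigenvalue of $D_T$, so $\kappa_T(S)\le\kappa_T(\emptyset)$. Moving weight to $\emptyset$ thus preserves all these inequalities. By (3), such moves can arrange that $w_\emptyset=1$ and that $w_S=0$ for $0<|S|<k$. Hence $Q$ is at most the Delsarte linear programming bound for codes of minimum distance $k$ in $\Omega$.

## 3. The new scheme

We use the trace framework of [GW]. The check polynomials combine the subspace polynomial of [DM] with the maps $u\mapsto xu-u^q$, which also underlie the construction in [W].

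**Proof of Theorem 2.** Put $Q=q^t$. After translating $A$, we may assume that the erased evaluation point is $0$. Fix an $s$-dimensional $\mathbb F_q$-subspace $W\subseteq F$. The polynomial $L(z)=\prod_{w\in W}(z-w)$ induces an $\mathbb F_q$-linear map of $F$ with kernel $W$ [LN, §3.4].

*Step 1: a family of subspaces.* For $x\in F$ put
$$K_x=\{u\in F:xu-u^q\in W\}.$$
This is the kernel of an $\mathbb F_q$-linear map $F\to F/W$, so $\dim K_x\ge s$. For each $w\in W$, the equation $xu-u^q=w$ has at most $q$ solutions, so $\dim K_x\le s+1$.

Call $x$ *good* if $\dim K_x=s+1$, and let $e$ be the number of good elements. The element $0$ is not good, because $u\mapsto-u^q$ is a bijection.

Each $u\ne0$ lies in $K_x$ for exactly $q^s$ values of $x$, namely $x=(u^q+w)/u$ with $w\in W$. Counting pairs $(x,u)$ with $0\ne u\in K_x$ gives
$$Q(q^s-1)+e\,(q^{s+1}-q^s)=(Q-1)q^s .$$
Hence
$$e=\frac{q^{t-s}-1}{q-1}.$$

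For $\theta$ uniform in $F^*$ and a fixed $\alpha\ne0$, the element $\theta/\alpha$ is good with probability $e/(Q-1)$. We can therefore fix $\theta\in F^*$ such that $\theta/\alpha$ is good for at least $\lceil(n-1)e/(Q-1)\rceil$ of the points $\alpha\in A\setminus\{0\}$. At full length, $\theta=1$ works.

*Step 2: the check polynomials.* For $u\in F$ define
$$g_u(X)=\prod_{w\in W}\big(\theta u-(u^q+w)X\big).$$
Then $\deg g_u\le q^s\le r-1$. The value $g_u(0)=(\theta u)^{q^s}$ runs through all of $F$ as $u$ does. For $\alpha\neq0$,
$$g_u(\alpha)=\alpha^{q^s}L\Big(\frac\theta\alpha\,u-u^q\Big).$$
So $u\mapsto g_u(\alpha)$ is $\mathbb F_q$-linear with kernel $K_{\theta/\alpha}$. Its image $G_\alpha$ has dimension $t-s-1$ if $\theta/\alpha$ is good, and $t-s$ otherwise.

*Step 3: repair.* Put $\lambda_\alpha=\prod_{\beta\in A\setminus\{\alpha\}}(\alpha-\beta)^{-1}$. Lagrange interpolation gives $\sum_{\alpha\in A}\lambda_\alpha h(\alpha)=0$ for every polynomial $h$ of degree at most $n-2$. Take $h=g_uf$ with $\deg f<k$ and apply the trace $\operatorname{Tr}:F\to\mathbb F_q$:
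$$\operatorname{Tr}\big(\lambda_0g_u(0)f(0)\big)=-\sum_{\alpha\in A\setminus\{0\}}\operatorname{Tr}\big(\lambda_\alpha g_u(\alpha)f(\alpha)\big).$$

Helper $\alpha$ sends $\operatorname{Tr}(\lambda_\alpha\gamma f(\alpha))$ for each $\gamma$ in a basis of $G_\alpha$. These values determine the right side for every $u$. They therefore determine $\operatorname{Tr}(zf(0))$ for every $z\in F$, and hence $f(0)$. The download is $\sum_\alpha\dim G_\alpha$, which satisfies the stated bound by the choice of $\theta$. $\blacksquare$

**Proof of Corollary 3.** (a) The lower bound is Theorem 1(b). The upper bound is the scheme of [DM]. It is Step 3 with the checks $L(uX)/X$, which have degree at most $q^s-1$. Their values fill $F$ at $X=0$ and form a space of dimension $t-s$ at every other point.

(b) We have
$$\left\lfloor\frac{q^t-1}{q^s(q-1)}\right\rfloor=\left\lfloor\frac{1+q+\dots+q^{t-1}}{q^s}\right\rfloor=\frac{q^{t-s}-1}{q-1}.$$
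Thus Theorem 2 with $n=q^t$ attains $\Lambda_q(n,q^s+1)$, which is the lower bound of Theorem 1(c).

The final assertion holds because Theorem 1 applies to every MDS code. $\blacksquare$

## 4. Interactive protocols

Let $C$ be as in Theorem 4, over the field $F$. Let $v_0,\dots,v_N\in F^r$ be the columns of a parity-check matrix. Any $r$ of them form an $F$-basis of $F^r$. In the rest of this section, subspaces, spans, bases and dimensions are over $\mathbb F_p$.

A *box* is a set $R=R_1\times\dots\times R_N\subseteq F^N$. Put
$$C[R]=\{c\in C:(c_1,\dots,c_N)\in R\}.$$
Call $R$ *decisive* if $c_0$ is constant on $C[R]$.

Each step of a protocol imposes a condition on the symbol of a single helper. So the inputs that produce a given complete transcript form a box. If the transcript occurs on some codeword, this box is decisive, and the transcript has probability $|C[R]|/|C|$. Translating by a codeword in $C[R]$, we may assume that $0\in R$.

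To show that the cost is at least $\beta$, it therefore suffices to prove
$$\frac{|C[R]|}{|C|}\le p^{-\beta}\quad\text{for every decisive box }R\ni0. \tag{6}$$

We show that such a box is governed by a linear scheme, apart from a few helpers. We use the following standard theorem.

**Rado's theorem, defect form** [R; O, §11.2]. Let $(T_i)_{i\in J}$ be a finite family of finite subsets of a vector space. The largest number of linearly independent vectors that can be selected, at most one from each $T_i$, equals
$$\min_{I\subseteq J}\Big(\dim\operatorname{span}\bigcup_{i\in I}T_i+|J\setminus I|\Big).$$

We also use a version of the additive basis theorem of Alon, Linial and Meshulam [ALM], whose short proof we include.

**Lemma 6.** Let $H$ have dimension $d\le rm$, and let $\mathcal B_1,\dots,\mathcal B_\ell$ be bases of $H$. Every element of $H$ is the sum of a subfamily of these $\ell d$ vectors.

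*Proof.* This is clear for $p=2$. For odd $p$, let $Z$ be the sum of a uniformly random subfamily. For a character $\chi$ of $H$, AM–GM gives
$$|\mathbb E\chi(Z)|=\prod_{j=1}^\ell\prod_{b\in\mathcal B_j}\left|\frac{1+\chi(b)}2\right|\le\frac1\ell\sum_{j=1}^\ell\prod_{b\in\mathcal B_j}\left|\frac{1+\chi(b)}2\right|^\ell .$$
As $\chi$ varies, its values on a basis run once through all $d$-tuples of $p$-th roots of unity. Also $\cos(\pi/p)\le\exp(-\pi^2/(2p^2))\le\exp(-4/p^2)$. Hence
$$\sum_\chi|\mathbb E\chi(Z)|\le\Big(\sum_{a=0}^{p-1}|\cos(\pi a/p)|^\ell\Big)^d\le\big(1+p\exp(-4\ell/p^2)\big)^{rm}\le\Big(1+\frac1{2rm}\Big)^{rm}<2.$$
The trivial character contributes $1$, so the others contribute less than $1$ in total. By Fourier inversion, $Z$ takes every value in $H$ with positive probability. $\blacksquare$

For a subspace $H\subseteq F^r$, put $V_i=\{a\in F:av_i\in H\}$.

**Lemma 7.** For every decisive box $R\ni0$ there is a subspace $H\subseteq F^r$ such that, with $D=\{i\in[N]:R_i\not\subseteq V_i\}$:

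1. $|D|\le\ell rm$;
2. $H\subseteq\sum_{i\in[N]\setminus D}R_iv_i$, where the right side is a sumset;
3. $H\cap Fv_0=\{0\}$;
4. if $\dim H=(r-1)m$, then $D=\emptyset$.

*Proof.* Write $D(H)$ for the set $D$ belonging to a subspace $H$. Choose $H$ to minimize
$$\ell\dim H+|D(H)|.$$
Comparison with $F^r$, for which $D(F^r)=\emptyset$, proves part 1.

Let $J=[N]\setminus D$. For $I\subseteq J$, let $H_I\subseteq H$ be the span of $\bigcup_{i\in I}R_iv_i$. Since $D(H_I)\subseteq D\cup(J\setminus I)$, minimality gives
$$\ell\dim H\le\ell\dim H_I+|J\setminus I|. \tag{7}$$

For $i\in J$, let $T_i\subseteq H^\ell$ consist of the vectors that have one component in $R_iv_i$ and all other components zero. The span of $\bigcup_{i\in I}T_i$ is $H_I^\ell$. By (7) and Rado's theorem, we can select a basis of $H^\ell$ with at most one vector from each $T_i$.

Sort the selected vectors by their nonzero component. This gives $\ell$ bases of $H$ consisting of vectors $a_iv_i$ with $a_i\in R_i$, in which no index $i\in J$ is used twice. Since every $R_i$ contains $0$, Lemma 6 proves part 2.

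Next we claim that
$$\Big(\sum_{i=1}^NR_iv_i\Big)\cap Fv_0=\{0\}. \tag{8}$$
Indeed, if $\sum_{i\ge1}a_iv_i=-a_0v_0$ with $a_i\in R_i$, then $(a_0,\dots,a_N)\in C[R]$. The zero codeword also lies in $C[R]$, and $R$ is decisive, so $a_0=0$. Part 3 follows from (8) and part 2.

Finally, suppose that $\dim H=(r-1)m$. Then $F^r=H\oplus Fv_0$. If $i\in D$, choose $a\in R_i\setminus V_i$ and write $av_i=h+bv_0$ with $h\in H$ and $b\ne0$. By part 2, $bv_0=av_i+(-h)$ lies in $\sum_jR_jv_j$. This contradicts (8) and proves part 4. $\blacksquare$

**Proof of Theorem 4.** Let $R\ni0$ be a decisive box, and take $H$, $V_i$ and $D$ from Lemma 7. Put $C_0=C[V_1\times\dots\times V_N]$, which is a subspace of $C$. If $c\in C_0$, then $c_0v_0\in H$, so $c_0=0$. Thus the maps $c_i\mapsto c_i+V_i$ form an $\mathbb F_p$-linear repair scheme.

(a) Write each message of this scheme as a list of $\mathbb F_p$-linear functionals. Keep a maximal subfamily that is linearly independent on $C$. The discarded values are determined by the retained ones, so the result is a linear repair scheme with $\log_p(|C|/|C_0|)$ sub-symbols. Hence $|C_0|/|C|\le p^{-B_p}$.

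For $c\in C[R]$ we have $c_i\in V_i$ for all $i\in[N]\setminus D$. So $C[R]$ meets at most $Q^{|D|}$ cosets of $C_0$, and
$$\frac{|C[R]|}{|C|}\le p^{m|D|-B_p}\le p^{\ell rm^2-B_p}.$$
This is (6) with $\beta=B_p-\ell rm^2$.

(b) By part 3 of Lemma 7, $\dim H=(r-1)m-j$ for some $j\ge0$. We first apply the counting argument of [GW, DM] to the $p^jQ$ linear functionals $F^r\to\mathbb F_p$ that vanish on $H$.

The fraction of these functionals that vanish on $Fv_i$ is $|H|/|H+Fv_i|=|V_i|/Q$. A nonzero functional vanishes on at most $r-1$ of the spaces $Fv_1,\dots,Fv_N$. The zero functional vanishes on all $N=r-1+k$ of them. Averaging over the functionals and using $n=Q$, we get
$$\sum_i|V_i|\le(r-1)Q+kp^{-j}=rN-k(1-p^{-j}).$$

Write $|V_i|=p^{d_i}$. Choose $s$ with $p^s\le r<p^{s+1}$, and put
$$\sigma=Ns+\frac{N(r-p^s)}{p^s(p-1)},$$
so that $\Lambda_p(n,r)=Nm-\lfloor\sigma\rfloor$. By (5),
$$\sum_id_i\le\sigma-\frac{k(1-p^{-j})}{p^s(p-1)}. \tag{9}$$

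*Case $j=0$.* Here $D=\emptyset$, so $C[R]\subseteq C_0$. The linear map $\prod_iV_i\to H$ given by $(a_i)\mapsto\sum_ia_iv_i$ is onto, by part 2 of Lemma 7. Its kernel is in bijection with $C_0$. Since $|H|\,|C|=Q^{r-1+k}=Q^N$, inequality (9) gives
$$\frac{|C[R]|}{|C|}\le p^{\sum_id_i-Nm}\le p^{\lfloor\sigma\rfloor-Nm}.$$

*Case $j\ge1$.* A codeword is determined by its helper symbols, so $|C[R]|\le|R|\le Q^{|D|}\prod_i|V_i|$. Therefore
$$\frac{|C[R]|}{|C|}\le p^{z-Nm},\qquad\text{where }z=\sum_id_i+m(|D|+r-1).$$
Part 1 of Lemma 7 and the hypothesis on $k$ give
$$m(|D|+r-1)\le2\ell rm^2\le\frac k{pr}\le\frac k{p^{s+1}}\le\frac{k(1-p^{-j})}{p^s(p-1)}.$$
By (9), $z\le\sigma$. As $z$ is an integer, $z\le\lfloor\sigma\rfloor$.

In both cases (6) holds with $\beta=\Lambda_p(n,r)$. $\blacksquare$

## 5. What remains open

We have not determined the optimum for every $r$. It is not always $\Lambda_q(n,r)$: for $k=1$ and $t\ge3$, formula (2) gives $2$, while $t$ sub-symbols are necessary. All our lower bounds concern repair without error. Theorem 1 holds at every rate, but Theorem 4 is effective only at high rate, and it leaves open whether interaction helps when $r$ is a constant fraction of $n$.
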